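\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\la}{\lessapprox}

\begin{document}
\title[Exceptional shifts in the Hardy--Littlewood--Chowla conjecture]{The Hardy--Littlewood--Chowla conjecture\\ with boundedly many exceptional shifts}
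\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix distinct integers $a_1,\ldots,a_\ell$ and $\delta>0$. We show that, for large $X$, the inequality
\[\Big|\sum_{n\le X}\mu(n+h_1)\cdots\mu(n+h_k)\Lambda(n+a_1)\cdots\Lambda(n+a_\ell)\Big|<\delta X\]
fails for only $O(\delta^{-2})$ of all the shifts $h_1\le X$. This uses a zero-free half-plane for Dirichlet $L$-functions, as recently announced by OpenAI. With the classical zero-free regions alone, we obtain the same bound for the exceptional shifts in each interval of length $(\log X)^A$. The bound of Lichtman and Ter\"av\"ainen for the exceptional shifts up to $H$ was a power of $H$ slightly below the first.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $\mu$ is the M\"obius function and $\Lambda$ is the von Mangoldt function, both taken to vanish on the nonpositive integers. The correlations of $\mu$ are predicted by Chowla's conjecture, and those of $\Lambda$ by the Hardy--Littlewood conjecture. For mixed correlations one expects the following.

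\begin{conjecture}[Hardy--Littlewood--Chowla]\label{conj}
If $k,\ell\ge1$ and $h_1,\ldots,h_k,a_1,\ldots,a_\ell$ are distinct integers, then
\[\sum_{n\le X}\mu(n+h_1)\cdots\mu(n+h_k)\Lambda(n+a_1)\cdots\Lambda(n+a_\ell)=o(X).\]
\end{conjecture}

Lichtman and Ter\"av\"ainen \cite[Theorem 1.2]{LT} proved this for almost all $h_1\le H$ when $H\ge(\log X)^{\ell+\eps}$. If moreover $H$ is a fixed power of $\log X$ and $\delta$ is small, they showed that the sum exceeds $\delta X$ in size for only $O(H^{1-c\delta\eps/\ell})$ of these shifts. We show that the number of such shifts is bounded. The factor $\mu(n+h_2)\cdots\mu(n+h_k)$ may be replaced by any function $G$ with $|G|\le1$, which may depend on $X$. So we put
\[S(h)=\sum_{n\le X}\mu(n+h)G(n)\Lambda(n+a_1)\cdots\Lambda(n+a_\ell).\]

\begin{theorem}[Boundedly many exceptional shifts]\label{main}
Let $a_1,\ldots,a_\ell$ be distinct integers. There is a constant $C_0$, depending only on them, with the following property. Fix $\delta>0$ and $A\ge1$, let $X$ be large enough, let $|G|\le1$, and put
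\[\mathcal E=\{1\le h\le X:\ |S(h)|\ge\delta X\}.\]
\begin{enumerate}
\item[(i)] If there is $\vartheta<1$ such that no Dirichlet $L$-function vanishes in $\operatorname{Re}s>\vartheta$, then
\[|\mathcal E|\le C_0\delta^{-2}.\]
\item[(ii)] If there are no Siegel zeros, then each interval of length $X^{1/(\log\log X)^5}$ contains at most $C_0\delta^{-2}$ elements of $\mathcal E$.
\item[(iii)] Unconditionally, each interval of length $(\log X)^A$ contains at most $C_0\delta^{-2}$ elements of $\mathcal E$.
\end{enumerate}
\end{theorem}

The hypothesis of (i), with $\vartheta=7/8$, is the result announced in the preprint \cite{QRH}. Granting that preprint, (i) is unconditional. We display the hypothesis to make this dependence clear. No other recent preprint is used in the proofs.

It follows that the set of shifts over which one averages needs no structure.

\begin{corollary}\label{cor}
Let $\cH\subset[1,X]$ be a set of integers with $|\cH|\to\infty$ as $X\to\infty$. Under the hypothesis of Theorem~\ref{main}(i), we have $\sum_{h\in\cH}|S(h)|=o(|\cH|X)$. If $\cH$ is an interval, this holds unconditionally.
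\end{corollary}

\begin{remark}
For general $G$ the order $\delta^{-2}$ is sharp. Take $\ell=1$, $a_1=0$, and fix $H$. For each $h$ a proportion $\gg1$ of the numbers $p+h$ are squarefree. So Khintchine's inequality gives signs $\epsilon_h$ with $\sum_{n\le X}\Lambda(n)|\sum_{h\le H}\epsilon_h\mu(n+h)|\gg\sqrt H X$. If $G(n)$ is the sign of the inner sum, then $\sum_{h\le H}|S(h)|\gg\sqrt HX$. By Theorem~\ref{bessel} below, $\gg H$ of these shifts have $|S(h)|\gg X/\sqrt H$.

The set $\mathcal E$ depends on $X$, and we do not prove Conjecture~\ref{conj} for any prescribed shift. Also, unlike \cite{LT}, we give no rate at which $\delta$ may tend to zero.
\end{remark}

Averaged results go back to Matom\"aki, Radziwi\l\l\ and Tao \cite{MRT} for $\ell=0$, and to Lichtman \cite{L1} for $\ell\ge1$. Two-point problems with a fixed shift have recently been solved. The case $(k,\ell)=(2,0)$ is due to OpenAI \cite{OA}, and the shifted prime case $(1,1)$ to L\"u, Wang and Wu \cite{LWW}, who remark that a zero-free half-plane should allow large shifts there. Lichtman \cite{L2} and Hughes \cite{Hu} obtained stronger bounds in both cases. These works do not treat $k+\ell\ge3$.

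\subsection{A Bessel inequality}
We deduce the results above from an unconditional statement.

\begin{definition}
A positive integer $t\le X$ is \emph{regular} if no Dirichlet $L$-function to a modulus $tq$ with $q\le(\log X)^{1200\ell}$ vanishes in the region
\begin{equation}\label{region}
\operatorname{Re}s>1-\frac{(\log\log X)^4}{\log X},\qquad|\operatorname{Im}s|\le X^3.
\end{equation}
\end{definition}

\begin{theorem}\label{bessel}
There is $C_1=C_1(a_1,\ldots,a_\ell)$ such that
\[\sum_{h\in\cH}|S(h)|^2\le\big(C_1+o(1)|\cH|\big)X^2\qquad(X\to\infty),\]
uniformly for $|G|\le1$ and for sets of integers $\cH\subset[1,X]$ whose positive differences are all regular.
\end{theorem}

\subsection{Outline of the proof}
We majorize the prime tuples by a sieve weight $\nu$ of level $X^\eta$, and show that the functions $\mu(n+h)$ are nearly orthogonal with respect to $\nu$. The known approaches to two-point problems \cite{HR,Pi,PD,LWW} take traces of unbounded order. A sieve of level $X^\eta$ has only boundedly many accessible correlations, so we use a bounded number of Cauchy--Schwarz steps instead, in the spirit of Green and Tao \cite{GT}.

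The basic step is as follows. Given a sum over solutions of $cm-kb=ut$, with $t$ fixed, apply Cauchy--Schwarz with $(k,c)$ outside. Two solutions $(b,m)$, $(\tilde b,\tilde m)$ give a new pair of integers $\tilde mb$, $m\tilde b$, whose difference is again a multiple of $t$. If $b/c$ is a power of $\log X$, then so is the new multiplier. We choose the factorizations so that $k$ and $c$ never contain a prime from a certain set $\cB$. The number of prime factors from $\cB$ then doubles at each step. After $j$ steps we have lost $(\log X)^{O(2^j)}$, but the new pairs lie in a set of density $(\log X)^{-c_*j2^j}$ for some $c_*>0$. For a large constant $j$, each pair therefore arises in very many ways. One more application of Cauchy--Schwarz then leaves sums along boundedly many linear forms, which the sieve evaluates. This removes $\nu$, and also reduces the problem to the variance of $\mu$ in short progressions.

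Extracting small divisors to reach a determinant equation, and passing to integers with many marked prime factors, are ideas found in \cite{PD,JD,LWW}. The factorizations are supplied by a variant of the method of Maier and Tenenbaum \cite{MT}. The variance estimate follows \cite{MR,KMT}.

\subsection{Notation}
Put
\[L=\log X,\qquad y=\exp(L/\log L),\qquad z=\exp((\log L)^2).\]
Implied constants may depend on fixed parameters. We write $U\la V$ for $|U|\le L^{o(1)}V$, and $U\approx V$ for $U\la V\la U$. A quantity is \emph{negligible} if it is $O_C(L^{-C})$ for every $C$.

For a set $\cP$ of primes, $n_\cP$ is the largest divisor of $n$ composed of primes in $\cP$, and $n$ is a \emph{$\cP$-number} if $n=n_\cP$. We put $\cP(\xi,\xi')=\{p:\xi<\log\log p\le\xi'\}$. The divisor function is $\tau$, and the mean of a periodic function is denoted by $\E$. A \emph{linear form} is a nonconstant polynomial $\alpha s+\beta$ with integer coefficients $O(X^2)$ whose slope $\alpha$ has no prime factor above $y$.

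Let $Q(n)=\prod_i(n+a_i)$, and let $\varrho(p)$ be its number of roots modulo $p$. We assume that $\varrho(p)<p$ for all $p$, as otherwise $S(h)\ll L^{\ell+1}$.

\section{Auxiliary results}
\subsection{The M\"obius function in short progressions}
Fix $B\ge2$ and $0<\eps<1/2$. Let $\mathcal S$ be the set of integers with a prime factor in each of $I_1=[L^B,L^{B/\eps}]$ and $I_2=[y^{1/\log L},y]$, and put
\[f=\mu\1_{\mathcal S}.\]

\begin{proposition}\label{var}
Let $B$ exceed a suitable absolute constant. Let $\cN$ be a set of primes in $(z,\exp(\sqrt L)]$, and let $F(n)=a(n_\cN)f(n/n_\cN)$ with $|a|\le1$. Let $X\le Z\le X^2$, and let $q,U$ be positive integers with $U\ge L^{B/\eps}$ and $qU\le Z$. If no $L$-function modulo $q$ vanishes in \eqref{region}, then
\[\sum_{Z<N\le2Z}\Big|\sum_{1\le j\le U}F(N+jq)\Big|^2\ll ZU^2L^{-B/10}.\]
\end{proposition}

\begin{proof}
Exponents $O(1)$ are absolute in this proof. Let $g=(N,q)$. Only $O(ZL^{1-B})$ values of $N$ have $g>\sqrt Z$ or have a prime factor $p\ge L^B$ in $g$. For the other $g$ we have $F(gn)=\mu(g)F(n)\1_{(n,g)=1}$. Since $\sum_{g\mid q}1/g\ll L$, it suffices to save $L^{B/5-O(1)}$ in the corresponding sum for $F(n)\1_{(n,q)=1}$, with $Z_1=Z/g\ge\sqrt X$ and $q_1=q/g$ in place of $Z$ and $q$.

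Let $\omega_i(m)$ count the prime divisors of $m$ in $I_i$. Ramar\'e's identity gives
\[F(n)\1_{(n,q)=1}=\sum_{\substack{p_1p_2m=n\\p_i\in I_i,\ p_i\nmid q}}\beta(m),\qquad\beta(m)=\frac{a(m_\cN)\mu(m/m_\cN)\1_{(m,q)=1}}{(1+\omega_1(m))(1+\omega_2(m))},\]
apart from a bounded error on the $O(Z_1L^{-B})$ integers $n\le3Z_1$ divisible by the square of a prime $p\ge L^B$. Split $p_i$ into dyadic ranges $[P_i,2P_i)$. We may then restrict $m$ to an interval of integers of size $Z_1/(P_1P_2)$.

Let $F_1,F_2,F_3$ be the sums over $p_1,p_2,m$, twisted by $\chi(n)n^{it}$ and divided by $P_1$, $P_2$, $Z_1/(P_1P_2)$ respectively. Put $T_0=Z_1/(q_1U)$. By orthogonality of characters and the usual Parseval bound (see the proof of \cite[Lemma 14]{MR}), it suffices to show that
\[\sum_{\chi\bmod q_1}\int_{\mathbb R}|F_1F_2F_3|^2\min(1,T_0^2/t^2)\,dt\ll L^{O(1)-B/5}.\]
We use the mean and large value theorems of \cite[Chapters 6--8]{Mo}. As $P_1\le U$, we have $\sum_\chi\int_{|t|\le T'}|F_2F_3|^2\,dt\ll L^2T'/T_0$ for $T'\ge T_0$. This handles the pairs $(\chi,t)$ with $|F_1|\le P_1^{-1/10}$ or $|t|>T_0P_1$.

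Let $\mathcal T$ be a well-spaced set of the remaining pairs, and note that $q_1T_0P_1\le Z_1$. The mean value theorem for $F_1^j$, with $j=\lceil\log Z_1/\log P_1\rceil$, gives $|\mathcal T|\ll P_1^{j/5}(2j)^jL\ll Z_1^{1/4}$. By the Hal\'asz--Montgomery inequality,
\[\sum_{\mathcal T}|F_3|^2\ll L^{O(1)}\big(1+|\mathcal T|P_1P_2Z_1^{-1/2}\big)\ll L^{O(1)}.\]
The explicit formula and \eqref{region} give $F_2\ll L^{-B}$, unless $\chi$ is principal and $|t|\le L^B$.

In that last case $F_3$ is negligible. Indeed, we may ignore the primes above $y$ that divide $q$. Then $\beta=\mu*\beta'$, where $|\beta'|\le\tau$ and $\beta'$ is supported on $y$-smooth numbers. By Rankin's trick, $\sum_{m>X^{1/10}}|\beta'(m)|/m$ is negligible. The other terms are handled by the prime number theorem for $\mu$ and partial summation.
\end{proof}

\subsection{Sieve weights}
For a set $\cZ$ of primes up to $y$, put
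\[\nu_\cZ(n)=\prod_{p\in\cZ}\Big(1-\frac{\varrho(p)}p\Big)^{-1}\1_{p\nmid Q(n)}.\]
Let $R=X^\eta$, with $\eta>0$ small and fixed. Let $\theta$ be Selberg's weight for the primes in $(y,R]$, normalized so that $\E\theta=1$ \cite[Chapter 7]{FI}. Thus
\[\theta(n)=\Theta\Big(\sum_{d\mid Q(n)}\rho_d\Big)^2,\qquad\Theta=\sum_d\prod_{p\mid d}\frac{\varrho(p)}{p-\varrho(p)},\]
where $d\le R$ runs over squarefree products of these primes, $\rho_1=1$ and $|\rho_d|\le1$. A \emph{sieve weight} is a function $\nu_\cZ$ or $\nu_\cZ\theta$.

For $\sqrt X\le n\le X$, the number $Q(n)$ has at most $2\ell\log L$ prime factors above $y$, so every sieve weight is $O(L^{4\ell})$. Also
\begin{equation}\label{major}
\nu(n):=\nu_{[2,y]}(n)\theta(n)\ge\sum_{d\le R}\mu^2(d)\prod_{p\mid d}\frac{\varrho(p)}{p-\varrho(p)}\gg L^\ell
\end{equation}
whenever $Q(n)$ has no prime factor up to $R$.

\begin{lemma}\label{fund}
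Let $\Psi(s)$ be a product of boundedly many factors. Each is either a sieve weight evaluated at a linear form, or the indicator that a linear form has no prime factor in a given subset of $[2,y]$. Suppose that $\theta$ occurs at most $1/(20\eta)$ times. Then, for every interval $I$ and fixed $C$,
\[\sum_{s\in I}\Psi(s)=|I|\big(\E\Psi+O(L^{-C})\big)+O(X^{1/2}).\]
\end{lemma}

\begin{proof}
Expanding the factors $\theta$ gives $X^{1/10+o(1)}$ residue classes, to moduli with no prime factor up to $y$. Their densities, weighted by the absolute values of the coefficients, have sum $L^{O(1)}$. For each $p\le y$ the other factors exclude either $O(1)$ classes or all classes. Apply the fundamental lemma \cite[Theorem 18.11]{Ko} at level $X^{1/5}$. Its relative error is $O(u^{-u/2})$ with $u=\frac15\log L$, which is negligible.
\end{proof}

\begin{lemma}\label{cov}
Let $\psi_1,\ldots,\psi_r$ be sieve weights involving only primes above $Z\ge L$. Let $n_1,\ldots,n_r$ be linear forms whose slopes are coprime to these primes. If no $n_1+a_j$ is proportional to any $n_i+a_{j'}$ with $i\ge2$, then
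\[\E\,(\psi_1(n_1)-1)\prod_{i\ge2}\psi_i(n_i)\ll L^{O_{r,\ell}(1)}/Z.\]
\end{lemma}

\begin{proof}
Write $\psi_i(n)=\sum_{d\mid Q(n)}\lambda_i(d)$, with $d$ squarefree and $\lambda_i(d)\ll L^\ell\tau(d)^2$. Let $g(d_1,\ldots,d_r)$ be the density of the $s$ with $d_i\mid Q(n_i(s))$ for all $i$. The mean in question is
\[\sum_{d_1,\ldots,d_r}\prod_i\lambda_i(d_i)\big(g(d_1,\ldots,d_r)-g(d_1,1,\ldots,1)g(1,d_2,\ldots,d_r)\big).\]
A term vanishes unless some prime $p$ divides both $d_1$ and $d_2\cdots d_r$. The local factor at $p$ is then $O(p^{-2})$ in the second product. In the first it is $O(1/p)$, and it is zero unless $p$ divides a nonzero resultant of size $X^{O(1)}$. There are $O(L)$ such primes. Summing over the other prime factors costs $\prod_{p\le R}(1+O(1/p))=L^{O(1)}$.
\end{proof}

\subsection{Divisors of prescribed size}
The \emph{random pair} $(v,v')$ on a set $\cP$ of large primes is the following pair of coprime squarefree $\cP$-numbers. Independently for each $p\in\cP$, we have $p\mid v$ with probability $1/p$ and $p\mid v'$ with probability $1/p$. The next lemma rests on the inequality $2\log2>1$.

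\begin{lemma}\label{div}
There is an absolute $c_1>0$ with the following property. Fix $J\ge1$, let $\xi$ be large, and let $|x|\le e^\xi$ and $\varsigma=\pm1$. With probability $1-O_J(e^{-c_1\xi})$, the random pair on $\cP(\xi,20\xi)$ admits $J$ primes $p\mid v$, $p\equiv1\pmod{101}$, for each of which
\[|\log p+\varsigma\log g-\log g'-x|\le1\]
holds with some $g\mid v$, $g'\mid v'$ having no prime factor $\equiv1\pmod{101}$.
\end{lemma}

\begin{proof}
Let $t_i=e^{\xi+i/10}$, and let block $i$ consist of the primes with $t_i<\log p\le t_{i+1}$. Put $\Sigma_0=[-1,1]$. Suppose that $vv'$ has a prime factor $\not\equiv1,2\pmod{101}$ in block $i$, and let $p$ be the least one. Let $\Sigma_{i+1}$ be the union of $\Sigma_i$ and its translate by $\varsigma\log p$ if $p\mid v$, or by $-\log p$ if $p\mid v'$. If there is no such prime, put $\Sigma_{i+1}=\Sigma_i$. Then $\Sigma_i\subset[-12t_i,12t_i]$ is a union of intervals of length $2$. Put $\rho_i=|\Sigma_i|/t_i\le24$.

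The prime $p$ exists with probability $1-e^{-0.196}+o(1)>0.175$. By Chebyshev's bound,
\[\sum_{p\text{ in block }i}\frac1p|\Sigma_i\cap(\Sigma_i+\log p)|\ll\rho_i|\Sigma_i|.\]
So if $\rho_i\le\rho^*$, a small absolute constant, then the ratio $|\Sigma_{i+1}|/|\Sigma_i|\in[1,2]$ has conditional mean at least $1.17$.

Say that test $i$ succeeds if block $i+60$ contains primes $p\mid v$ and $p'\mid v'$, congruent to $1$ and $2$ modulo $101$ respectively, with $x-\log p+\log p'\in\Sigma_i$. We have $t_{i+61}-t_{i+60}>42t_i$. Hence, when $\log p$ lies in the middle third of this range, the set $\Sigma_i+\log p-x$ lies inside the range. By the prime number theorem in progressions, the test succeeds with conditional probability $\gg\rho_i$. The primes used by a test are independent of those used by the other tests and by the sets $\Sigma_i$.

Let $N_i$ count the successes among tests $0,\ldots,i-1$, and put $Z_i=\rho_i^{-\alpha}2^{-N_i}$. By convexity, the conditional mean of $Z_{i+1}/Z_i$ is at most $e^{\alpha/10}(1-0.17(1-2^{-\alpha}))$ if $\rho_i\le\rho^*$. Otherwise it is at most $e^{\alpha/10}(1-c'\rho^*)$, with $c'>0$ absolute. Since $0.17\log2>0.11$, both bounds are at most $e^{-\alpha/100}$ for a small absolute $\alpha>0$. With $i=\lfloor180\xi\rfloor$, we get
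\[\mathbb P(N_i<J)\le2^J24^\alpha\,\E Z_i\ll_Je^{\alpha\xi-1.8\alpha\xi}.\]
Each success gives a different prime $p$ as required, with $p'$ included in $g'$.
\end{proof}

\begin{lemma}\label{transfer}
Let $\cP$ be a set of primes in $(z,\exp(L^{1/4})]$. Let $\mathcal G$ be a set of pairs $(v,v')$ of $\cP$-numbers, each with $vv'$ squarefree and having at most $\log L$ prime factors. Let $\pi$ be the probability that the random pair is not in $\mathcal G$. Let $\Psi$ be a product of at most two sieve weights at linear forms $n_i$, and let $m,m'$ be further linear forms. Suppose that no slope has a prime factor in $\cP$, and that $m$, $m'$ and the $n_i+a_j$ are pairwise nonproportional. Then, for $|I|\ge X^{3/4}$ and fixed $C$,
\[\sum_{\substack{s\in I\\(m(s)_\cP,\,m'(s)_\cP)\notin\mathcal G}}\Psi(s)\le|I|\big(\pi\,\E\Psi+O(L^{-C})\big).\]
\end{lemma}

\begin{proof}
Prescribing a pair in $\mathcal G$ fixes $s$ modulo $vv'$ and imposes two sieve conditions. We have $|\mathcal G|=X^{o(1)}$ and $\sum_{\mathcal G}1/(vv')\le L$. So Lemma~\ref{fund} evaluates both the sum over all $s$ and the sum over the $s$ with pair in $\mathcal G$, and we may replace $I$ by $\widehat{\mathbb Z}$ with the measure $\Psi(s)\,ds$.

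After normalization, the $p$-adic coordinates for $p\in\cP$ are independent, and each is uniform outside $O(1)$ classes modulo $p$. The law of the pair at $p$ is within $O(p^{-2})$ of that of the random pair, unless $p$ divides a resultant. There are $O(L)$ such primes, and for them the distance is $O(1/p)$. The total variation distance is thus $O(L/z)$.
\end{proof}

\section{An iterated Cauchy--Schwarz argument}
In this section $1\le h<h'\le X$ are integers distinct from the $a_i$, and $t=h'-h$. All estimates are uniform in $h$ and $h'$.

\begin{proposition}\label{remove}
There are $\eta,B_0>0$, depending only on $\ell$, such that with $\nu_0=\nu_{[2,L^{B_0}]}$,
\[\sum_{n\le X}(\nu(n)-\nu_0(n))f(n+h)f(n+h')=o(X).\]
\end{proposition}

\begin{proposition}\label{chowla}
There is an absolute $c_0>0$ with the following property. Let $B$ be large in terms of $\ell$, and let $t$ be regular. Then, for all $a$, all $q\le L^{c_0}$ and fixed $C$,
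\[\sum_{\substack{n\le X\\n\equiv a\ (\mathrm{mod}\ q)}}f(n+h)f(n+h')\ll\frac X{q(\log L)^C}.\]
\end{proposition}

We prove the two together. Fix $\sigma\in\{10^{-4},10^{-8}\}$ and $A_0\ge4$. Put $\lambda=\sigma\log L$, $\xi=A_0\log\log L$, and
\[\cM=\cP(\lambda,2000\lambda),\qquad\cB=\cP(\lambda,2\lambda),\qquad\cN=\cP(\xi,20\xi).\]
We call $\cM$-numbers \emph{marked}. Let $V=L^{200\ell}$ and $Y=XV$. Let $T\ge V^{12}$ be a fixed power of $L$, and fix $J$ with $2^{J\lambda}\ge V^2T$. We estimate
\[\Sigma=\sum_{n\le X}w(n)f(n+h)f(n+h')\]
in two cases.

\emph{Case I.} Here $q=1$ and $w=\nu_\cZ(\psi-1)$, where the sieve weight $\psi$ involves only primes above $L^{B_0}$ and outside $\cZ\cup\cM\cup\cN$. We take $T=V^{12}$, and then $\eta$ small and $B_0$ large in terms of $J$ and $\ell$.

\emph{Case II.} Here $w(n)=\1_{n\equiv a\ (\mathrm{mod}\ q)}$ with $q\le L$, and $T=V^{13}L^{B/\eps}$.

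\subsection{Reduction to a sum over edges}
The \emph{pattern} of $n$ is the multiset of values $\lfloor\log p\rfloor$, where $p$ runs over the prime factors of $n_\cN$ with multiplicity. Call two patterns a \emph{usable} pair if each consists of at most $100\xi$ distinct elements, and the sum of some subset of the first minus the sum of some subset of the second is within $300\xi$ of $\log(VT)$. There are $\exp(O(\xi^2))=L^{o(1)}$ usable pairs, and for each we fix such subsets.

The random pair on $\cN$ has a repeated value with probability $O(e^{-\xi})$. So, by Lemma~\ref{div} and Chernoff's bound, its patterns are usable with probability $1-O(e^{-c_1\xi})$, after decreasing $c_1$. By Lemma~\ref{transfer}, we may restrict $\Sigma$ to usable patterns of $n+h$, $n+h'$. By Lemma~\ref{fund}, we may also insert a cutoff $0\le\Upsilon(n)\le1$, supported on $[e^{-\xi}X,X]$, with Lipschitz constant $O(e^\xi/X)$.

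The chosen subsets give unique factorizations $n+h=dx$, $n+h'=em$, where $d,e$ are $\cN$-numbers and $d/e\approx VT$. Split $d,e$ dyadically, and fix $d$ and hence $x$ modulo $q$. We obtain
\begin{equation}\label{first}
|\Sigma|\le O\big(X(\log L)^{-c_1A_0}/q\big)+qL^{o(1)}\max|\Sigma'|,
\end{equation}
where
\[\Sigma'=\sum_{em-dx=t}\alpha(d)\alpha'(x,e)f_1(m)(w_1\Upsilon)(dx-h).\]
Here $|\alpha|,|\alpha'|\le1$ are real and restrict $d\in(D,2D]$, $e\in(E,2E]$ to $\cN$-numbers. The function $f_1$ is the restriction of $f$ to one pattern. We have $w_1=w$ in Case I and $w_1=1$ in Case II. Also $D/E\approx VT$ and $(\log L)^4\ll\log D\le(\log L)^{O(1)}$.

Apply Cauchy--Schwarz with $x$, $e$ and $d\bmod e$ outside. The number of these triples is at most $\sum_{x\le2X/D,\,e\le2E}(x,e)\la X/(VT)$. Majorize the range of $e$ by $\Upsilon_1(e/E)$, where $0\le\Upsilon_1\le1$ is a fixed Lipschitz function supported on $[1/2,3]$. In Case II, also drop the requirement that $e$ be an $\cN$-number. On expanding the square we meet $(d,m)$ and $(d',m')=(d+eu,m+xu)$. Put $N=m'd$ and $N'=md'$. Then $N'-N=ut$, and the two values of $n$ are given by
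\begin{equation}\label{forms}
e=\frac{d'-d}u,\qquad n=\frac{eN-dt}{d'}-h,\qquad n'=\frac{eN}d-h'.
\end{equation}
Each $u$ contributes $\la XL^{8\ell}$, so the $u$ with $|u|<VTL^{-9\ell}$ contribute $\la YT/L$.

Let $\cD$ be the set of integers in $(D,2D]$ with no prime factor up to $z$. Using \eqref{forms} for real arguments, put $\Omega=\Upsilon_1(e/E)\Upsilon(n)\Upsilon(n')$. An \emph{edge} is a quadruple $(N,N',d,d')$ with
\[d,d'\in\cD,\quad d\mid N,\quad d'\mid N',\quad N'-N=ut,\quad u\in\mathbb Z,\quad|u|\ge VTL^{-9\ell},\quad\Omega\ne0.\]
We call $d,d'$ its \emph{labels}. Every edge has $N,N'\approx YT$ and $|u|\la VT$. As a function of $\log N$, $\log|u|$, $\log d$ and $\log d'$, the weight $\Omega$ has Lipschitz constant $O(L^{10\ell})$.

An edge with $d\equiv d'\pmod u$ arises from exactly one term of the expansion, because $d(m'-m)=u(em-t)$ and $(d,u)=1$. So, with $\Phi(N,d)=\alpha(d)f_1(N/d)$,
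\begin{equation}\label{edges}
|\Sigma'|^2\la\frac{X^2}L+\frac{X^2}{YT}\Big|\sum_{\text{edges}}\Omega\,(K+K^\sharp)\,\Phi(N,d)\Phi(N',d')\Big|.
\end{equation}
In Case I, $K^\sharp=0$, and $K=w(n)w(n')$ if $d,d',e$ are $\cN$-numbers, while $K=0$ otherwise. In Case II,
\[K+K^\sharp=\1_{d\equiv d'\ (\mathrm{mod}\ u)}=\frac1{\varphi(|u|)}\sum_{\chi\bmod|u|}\chi(d)\overline\chi(d'),\]
where $K^\sharp$ collects the characters of conductor at most $V$ and $K$ the others.

By the formula for a sum over primitive characters, in Case II we have $|K|\le K^+$, where
\[K^+=\frac{\tau(|u|)}{\varphi(|u|)}\sum_{g\mid u}\varphi(g)\1_{d\equiv d'\ (\mathrm{mod}\ g)}.\]
In Case I we have $|K|\le|w(n)w(n')|K^+\ll L^{8\ell}K^+$. Since $|u|\le L^{O(1)}$ and $\log D\la1$,
\begin{equation}\label{row}
K^+\la1,\qquad\sum_{d'\in\cD}\frac{\tau(d')}{d'}K^+\la\frac1{|u|}.
\end{equation}
We also record that, as functions of $N$, the forms $n+a_i$ and $n'+a_i$ vanish at
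\begin{equation}\label{roots}
\frac{u(dt+(h-a_i)d')}{d'-d}\qquad\text{and}\qquad\frac{ud(h'-a_i)}{d'-d}.
\end{equation}
As $h,h'\ne a_i$, these are $2\ell$ distinct rational functions of either label, each with its only finite pole at $d=d'$.

\subsection{Good edges}
Call a pair $(v,v')$ of marked numbers \emph{good} if the following hold.
\begin{enumerate}
\item[(G1)] The number $vv'$ is squarefree with at most $\log L$ prime factors. Its \emph{bank} $\beta=(vv')_\cB$ has between $\lambda$ and $3\lambda$ prime factors.
\item[(G2)] There are $b\mid v$ and $c\mid v'$ with $b/c\asymp T$ and $\beta\mid bv'/c$.
\item[(G3)] There are distinct primes $p_0,\ldots,p_{J-1}$ dividing $b$, and divisors $g_0,\ldots,g_{J-1}$ of $bv'/c$, all coprime to $\beta$, such that no $p_i$ divides any $g_j$ and $\beta^{2^j}g_j/p_j\asymp T^{2^{j+1}}$.
\end{enumerate}
Here $\asymp$ means equality up to a factor $3$. We fix these data for each good pair.

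The random pair on $\cM$ is good with probability $1-O(L^{-c_2})$, where $0<c_2<1$ is absolute. Indeed, (G1) follows from Chernoff's bound. Given $\beta$, apply Lemma~\ref{div} on $\cP(3\lambda,60\lambda)$ with $\varsigma=-1$ and $x=\log(\beta^{2^j}/T^{2^{j+1}})$, for each $j<J$. This supplies distinct $p_j$ and the $g_j$. Let $b_0=v_{\cP(\lambda,60\lambda)}$. Now apply the lemma on $\cP(61\lambda,1220\lambda)$ with $\varsigma=1$ and $x=\log(T/b_0)$, and take $b=b_0pg$ and $c=g'$.

An edge is good if $(N_\cM,N'_\cM)$ is good. We claim that
\begin{equation}\label{bad}
\sum_{\text{bad edges}}|K|\la YTL^{-c_2}.
\end{equation}
A prime dividing both labels exceeds $z$ and divides $t$, so such edges contribute a negligible multiple of $YT$. By \eqref{roots}, so do the $O(1)$ values of $d'$, for given $u$ and $d$, that make two of $N$, $N'$, $n+a_i$, $n'+a_i$ proportional. For the other $u,d,d'$, the integer $N$ runs over a class modulo $dd'$. We apply Lemma~\ref{transfer}, using $|w|\le\nu_\cZ\psi+\nu_\cZ$ in Case I. There $\E\Psi\la1$, since the primes up to $2D$ contribute $(\log D)^{O(1)}$ and the others contribute $1+o(1)$ by Lemma~\ref{cov}. The result is $\la L^{-c_2}K^+YT/(dd')$, and \eqref{bad} follows from \eqref{row}.

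On a good edge, put
\[W=\mu(N_\cM N'_\cM)\,\Omega K,\qquad\Phi_0(N,d)=\Phi(N/N_\cM,d).\]
Then $\Omega K\Phi(N,d)\Phi(N',d')=W\Phi_0(N,d)\Phi_0(N',d')$. Moreover $|\Phi_0|\le1$, and $\Phi_0$ is unchanged when $N$ is multiplied by a marked number. Our next aim is to show that
\begin{equation}\label{goal}
\sum_{\text{good edges}}W\Phi_0(N,d)\Phi_0(N',d')\ll YT/L.
\end{equation}
Split the good edges into at most $L$ classes, according to $\lfloor\log\beta\rfloor$ and the number $\omega$ of prime factors of $\beta$. Until \eqref{goal} is proved, all edges belong to one class.

\subsection{Chains}
Put $T_j=T^{2^j}$. A \emph{chain} $\gamma$ of level $j\le J$ will consist of $2^j$ edges, one of them called the first. We write $p_i(\gamma)$ and $g_i(\gamma)$ for the data of the first edge. We write $\beta(\gamma)$ and $W(\gamma)$ for the products of the banks and of the weights of all the edges. A chain also has a \emph{top} $(N,N')$, labels $d\mid N$ and $d'\mid N'$, and factorizations
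\[N=kb,\qquad N'=cm,\qquad b,c\text{ marked}.\]
For $j<J$, its \emph{key} is $(k,c,d,\lfloor\log p_j(\gamma)\rfloor)$.

A chain of level $0$ is an edge, with $b,c$ from (G2). A chain of level $j+1$ is an ordered pair $(\gamma,\tilde\gamma)$ of chains of level $j$, with the same key and with $(\beta(\gamma),\beta(\tilde\gamma))=1$. Its first edge is that of $\gamma$. Its top is
\[(N_+,N'_+)=(\tilde mb,\ m\tilde b),\]
with labels $\tilde d'$ and $d'$. To factor the top, write $\beta(\tilde\gamma)g_j(\tilde\gamma)=\iota_1\iota_2$ with $\iota_1\mid\tilde m$ and $\iota_2\mid\tilde b$, and put
\[b_+=\frac{b\iota_1}{p_j(\gamma)},\qquad k_+=\frac{p_j(\gamma)\tilde m}{\iota_1},\qquad c_+=\frac{\tilde b}{\iota_2},\qquad m_+=m\iota_2.\]

\begin{lemma}\label{chain}
The construction is well defined, and each chain of level $j$ has these properties.
\begin{enumerate}
\item[(a)] $N,N'\approx YT_j$, $b/c\approx T_j$, and $N'-N=ut$ for an integer $u$ with $0<|u|\la VT_j$.
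\item[(b)] No marked prime factor of $NN'$ divides $ut$. In particular $(b,m)=1$.
\item[(c)] $(NN')_\cB=(bm)_\cB=\beta(\gamma)$, and $g_i(\gamma)\mid bm$, $p_i(\gamma)\mid b$ for $j\le i<J$.
\item[(d)] $bm$ has at most $(j+1)\log L$ prime factors in $\cM\setminus\cB$, counted with multiplicity.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j=0$ use (G1)--(G3). Let $\gamma,\tilde\gamma$ be any two chains of level $j$ with the same key. Then $N_+=(b/c)\tilde N'$ and $N'_+=(\tilde b/c)N'$ are $\approx YT_{j+1}$, and $c(N'_+-N_+)=(u\tilde b-\tilde ub)t$. As $(c,t)=1$, we get $N'_+-N_+=u_+t$ for an integer $u_+$ with
\begin{equation}\label{det}
cu_+=u\tilde b-\tilde ub,\qquad|u_+|\la VT_{j+1}.
\end{equation}
If $u_+=0$, then (b) gives $(b,m)=(\tilde b,\tilde m)$, so the two chains have the same top and the same bank. This is excluded for a chain of level $j+1$. If $u_+\ne0$, then (b) holds for $(N_+,N'_+)$, since marked primes exceed $|u_+|$.

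Next, $p_j(\gamma)\asymp p_j(\tilde\gamma)$, and all edges have comparable banks. So (G3) gives $\iota_1\iota_2/p_j(\gamma)\approx T_{j+1}$, whence $b_+/c_+\approx T_{j+1}$. Finally, (c) and (d) follow from
\[N_+N'_+=bm\tilde b\tilde m,\qquad b_+m_+=bm\,\beta(\tilde\gamma)g_j(\tilde\gamma)/p_j(\gamma).\qedhere\]
\end{proof}

From now on $r=2^j$. A chain may be viewed as a path with rational \emph{vertices} $P_0=N,P_1,\ldots,P_r=N'$. Each pair $\{P_{i-1},P_i\}$ consists of the two entries of one edge, multiplied by a ratio of marked numbers. Inductively, we multiply the path of $\gamma$ by $\tilde b/c$ and that of $\tilde\gamma$ by $b/c$, and join them at $kb\tilde b/c$. Since the key contains $d$, the two edges at an interior vertex give it the same label. This label divides the numerator of the vertex.

The primes of $\cB$ occurring in $P_i/P_0$ are exactly the $i\omega$ bank primes of the first $i$ edges along the path. So the vertices are distinct. Moreover, if two chains of level $j$ have the same top and $P_i=\tilde P_{i'}$, then $i=i'$, and their first $i$ banks have the same product.

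\subsection{Pairs of chains with the same top}
A \emph{twin} is an ordered pair $(\gamma,\tilde\gamma)$ of chains of level $j$ with the same top $(N,N')$. Its \emph{shape} lists, for each edge, the integer $u$ and the marked parts of the two entries. The shape determines $b,c,u$ for all subchains. It also determines their tops as affine functions of $N$, and the differences $P_i-N$ and $\tilde P_i-N$.

Let $\kappa\le r-1$ be the number of common interior vertices. Call the shape \emph{resonant} if, for every odd $i<r$ with $P_i\ne\tilde P_i$, the values of $u$ on the two edges of $\gamma$ at $P_i$ have a common divisor exceeding $V$. Put $\Gamma=r^\omega$.

\begin{lemma}\label{shapes}
To each shape we can attach a residue class for $N$, to a marked modulus $M=X^{o(1)}$, containing all twins of that shape. On this class the entries of all edges are integers divisible by their prescribed marked parts. For the shapes with given $\kappa$,
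\[\sum\frac1M\ll L^{20r}V^{2r-1}T^r\Gamma^{r-\kappa}.\]
For the resonant ones, this bound holds with an extra factor $V^{\kappa-r/2}$.
\end{lemma}

\begin{proof}
We list the shapes by a sequence of choices, keeping $N$ in a residue class. The \emph{cost} of a choice is the sum, over the options, of the reciprocal of the index of the new class in the old. It suffices to multiply bounds for the costs.

Choose $u$ for the top, at cost $\la VT^r$. Choose the banks of $\gamma$, and for each of their primes the entry of the top that it divides. This costs at most $\prod_{p\in\cB}(1+2/p)^r\le L^r$. Choose the positions of the common vertices, which cut the paths into pieces of lengths $r_0,\ldots,r_\kappa$. The banks of $\tilde\gamma$ can then be chosen in at most $\prod_ir_i^{r_i\omega}\le\Gamma^{r-\kappa}$ ways, by convexity.

Now descend through each of the two chains. Suppose that the top of a subchain is known, as a pair of affine functions that are integral on the current class. Parametrize the class by $s$, and write either function as $\Delta$ times a primitive linear polynomial in $s$. Its marked part is $\Delta_\cM g$, where $g$ divides that polynomial, and this fixes $s$ modulo $g$. So choosing both marked parts costs at most $\prod_{p\in\cM}(1-1/p)^{-2}\le L$.

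If the subchain has level $i\ge1$, next choose $b,\tilde b$ for its two halves. Their $\cB$-parts are known. By Lemma~\ref{chain}(d), there are at most $L^{2i}$ options for the rest. Then choose $(c,u,\tilde u)$ satisfying \eqref{det}. Since $(u,c)=1$, the point $(u,c)$ is primitive in the lattice
\[u\tilde b\equiv cu_+\pmod b,\]
which has determinant $b$. It lies in the box $|u|\la VT_{i-1}$, $|c|\la b/T_{i-1}$. A lattice of determinant $\Delta$ has $O(1+\mathcal A/\Delta)$ primitive points in a symmetric box of area $\mathcal A$, so there are $\la V$ options. The tops of the halves are now known: their second entries are $cN'_+/\tilde b$ and $cN_+/b$, and their differences are $ut$ and $\tilde ut$.

As $\sum_i2i\,2^{j-i}\le4r$, each descent costs $\la L^{6r}V^{r-1}$. This proves the first bound.

The odd vertices are the midpoints of the subchains of level $1$. So in a resonant shape at least $r/2-\kappa$ of these subchains have a common divisor $g>V$ of $u$ and $\tilde u$. By \eqref{det}, $g\mid u_+$, so there are $\la1$ options for $g$. The condition $g\mid u$ multiplies the determinant by $g$. At these subchains there are therefore $\la1$ options in place of $\la V$.
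\end{proof}

Conversely, take $N$ in this class such that the marked parts are exactly as prescribed. Take any labels in $\cD$ dividing the vertices, for which all factors $\Omega$ are nonzero. These data form a twin of the given shape, because by \eqref{det} the equalities of keys hold identically in $N$.

\begin{lemma}\label{one}
Fix a shape and a constant $C$.
\begin{enumerate}
\item[(a)] The sum of $|W(\gamma)W(\tilde\gamma)|$ over the twins of this shape is
\[\ll L^{40\ell r}(VT)^{\kappa+1-2r}\,YT^r/M.\]
\item[(b)] Suppose that the shape is not resonant. Then the sum of $W(\gamma)W(\tilde\gamma)$ over its twins with $(d,d')=(\tilde d,\tilde d')$ is $\ll L^{-C}YT^r/M$. In Case I we require $B_0$ to be large in terms of $C$, $J$ and $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
A choice of labels with least common multiple $\Delta$ confines $N$ to a class modulo $M\Delta$, leaving $\la YT^r/(M\Delta)$ values. A prime dividing labels at two distinct vertices exceeds $z$ and divides the numerator of their difference, which has size $X^{O(1)}$. There are $O(L)$ such primes, so these choices have negligible $\sum1/\Delta$. Hence we may assume that labels at distinct vertices are coprime.

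(a) Bound the weight of each edge by $O(L^{8\ell}K^+)$. Sum over the labels at the $r-1-\kappa$ vertices belonging only to $\tilde\gamma$, from the last to the first. Each time, apply \eqref{row} to the edge joining the vertex to its predecessor. On the other edges of $\tilde\gamma$ use $K^+\la1$. At a common vertex, $\sum_{\tilde d}1/[d,\tilde d]\ll\tau(d)/d$. Then sum over the labels of $\gamma$ in the same way, applying \eqref{row} to all $r$ edges. We gain $2r-1-\kappa$ factors $1/|u|\le L^{9\ell}/(VT)$, which proves (a).

(b) Choose a vertex $P_i$ at which resonance fails. Write $d_*$ for its label, and fix all the other labels.

In Case I, let $n_1,\ldots,n_{4r}$ be the forms \eqref{forms} of all the edges, with $n_1$ belonging to an edge at $P_i$. Consider the roots of the $n_j+a_{j'}$ as functions of $d_*$, using \eqref{roots}. The roots of the $n_1+a_{j'}$ have a pole. The roots from the other edge at $P_i$ have a different pole, those from the other form of the same edge are different functions, and all the rest are constant. We may therefore discard $O(1)$ values of $d_*$, at a negligible cost, so that no $n_1+a_{j'}$ is proportional to any $n_j+a_{j''}$ with $j\ge2$.

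Now fix $d_*$ too, and parametrize the class of $N$. If the weight is not identically zero, the $n_j$ become linear forms whose slopes are $(\cM\cup\cN)$-numbers. Apply Lemma~\ref{fund}, removing the factors $\Omega$ by partial summation. By the Chinese remainder theorem, the mean is a factor of size at most $L^{O(1)}$, from the primes in $\cZ\cup\cM$, times $\E\prod_j(\psi(n_j)-1)$. By Lemma~\ref{cov} this is $O(L^{O_{J,\ell}(1)-B_0})$. Since $\sum1/\Delta\la1$, the claim follows.

In Case II, Lemma~\ref{fund} shows that the sum of $\prod\Omega$ over $N$ equals
\[\frac{\mathfrak d}{M\Delta}\int\prod\Omega\,dN,\]
up to a negligible multiple of $YT^r/(M\Delta)$. Here $\mathfrak d\le1$ depends only on the shape, and $\Delta/d_*$ is independent of $d_*$. At a negligible cost we may let $d_*$ run over all of $\cD$. The two factors $K$ involving $d_*$ expand into terms $\chi(d_*)\tilde\chi(d_*)$, where $\chi,\tilde\chi$ have moduli $|u|,|\tilde u|$ and conductors above $V$. Since $(u,\tilde u)\le V$, the character $\chi\tilde\chi$ is nonprincipal.

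We have $|u\tilde u|\le L^{O(1)}$ and $\log D/\log z\gg(\log L)^2$. So, by the fundamental lemma, every initial segment of $\cD$ is equidistributed among the reduced classes modulo $|u\tilde u|$, up to a negligible multiple of $D$. Partial summation in $d_*$ finishes the proof.
\end{proof}

\subsection{The iteration}
We now prove \eqref{goal}. Put
\[S_j=\sum_{\gamma\text{ of level }j}W(\gamma)\Phi_0(N,d)\Phi_0(N',d'),\qquad s_j=\frac{|S_j|}{YT_j}.\]
Let $J_0\le J$ be the least $j$ with $2^{j\omega}\ge V^2T$. Since $2^\omega\le L$, we have $\Gamma\le T^{5/4}$ at all levels $j\le J_0$, and $VT\le L^r$ at level $J_0$. Lemmas~\ref{shapes} and~\ref{one}(a) give, for $j\le J_0$,
\begin{equation}\label{twins}
\sum_{\text{twins}}|W(\gamma)W(\tilde\gamma)|\ll L^{60\ell r}\,YT\sum_{\kappa<r}\Gamma^{r-\kappa}(VT)^\kappa\ll L^{60\ell r}\,YT^{7r/4}.
\end{equation}
For $r=1$ the last step uses $\Gamma=1$.

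Let $j<J_0$. Since $kc\approx Y$, $c$ is marked and $d\mid k$, there are $O(YL^3)$ keys. The factor $\Phi_0(N,d)=\Phi_0(k,d)$ depends only on the key, so Cauchy--Schwarz gives
\[|S_j|^2\ll YL^3\sum_{\substack{\gamma,\tilde\gamma\\\text{same key}}}W(\gamma)W(\tilde\gamma)\Phi_0(m,d')\Phi_0(\tilde m,\tilde d').\]
By the invariance of $\Phi_0$, the pairs with coprime banks contribute exactly $S_{j+1}$ to this sum. The pairs with $u_+=0$ are twins.

For any other pair, $N_+$ or $N'_+$ is divisible by the square of a prime of $\cB$. There are at most $YL^{O(1)}\exp(-L^\sigma)$ such $(N_+,N'_+)$. Each arises from at most $(LD)^{O(1)}$ pairs, as one sees by choosing $b,\tilde b,u,\tilde u$ successively downwards and then choosing the labels. So these pairs contribute $O(Y)$. Using \eqref{twins} and $T\ge V^{12}$, we obtain
\begin{equation}\label{rec}
s_j^2\ll L^3\big(s_{j+1}+L^{-20\cdot2^j}\big).
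\end{equation}

Now let $j=J_0$. For a top $(N,N')$, the product $NN'$ has $r\omega$ distinct prime factors in $\cB$. As $\sum_{p\in\cB}2/p\le3\lambda$ and $\lambda\le\omega\le3\lambda$, the number of quadruples $(N,N',d,d')$ that occur is
\[\la YVT^{2r}\frac{(3\lambda)^{r\omega}}{(r\omega)!}\le YVT^{2r}L^r\Gamma^{-r}.\]
Apply Cauchy--Schwarz with these quadruples outside. We have $\sum1/M\le L^{O(1)}$ over all shapes, so by Lemma~\ref{one}(b) the nonresonant shapes contribute $O(Y)$ to the sum over twins. For the resonant shapes we use \eqref{twins} with the extra factor from Lemma~\ref{shapes}. Since $VT/\Gamma\le1/V$, this gives
\[s_{J_0}^2\ll L^{62\ell r}VT\sum_{\kappa<r}\Big(\frac{VT}\Gamma\Big)^\kappa V^{\kappa-r/2}\ll L^{63\ell r}V^{-r/2}\le L^{-20r}.\]
Downward induction with \eqref{rec} now gives $s_j\ll L^{3-10\cdot2^j}$ for all $j\le J_0$. In particular $s_0\ll L^{-7}$. Summing over the classes of edges proves \eqref{goal}.

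\subsection{Proofs of the two propositions}
\begin{proof}[Proof of Proposition~\ref{remove}]
In Case I, the estimates \eqref{first}, \eqref{edges}, \eqref{bad} and \eqref{goal} give $\Sigma=o(X)$. We use this twice. Let $\mathcal U$ be the set $\cM\cup\cN$ for $(\sigma,A_0)=(10^{-4},4)$. With these parameters take
\[w=\nu_0\nu_{\mathcal U}\big(\nu_{(L^{B_0},y]\setminus\mathcal U}\,\theta-1\big).\]
For $(\sigma,A_0)=(10^{-8},80)$ the sets $\cM$ and $\cN$ are disjoint from $\mathcal U$, and we take $w=\nu_0(\nu_{\mathcal U}-1)$. The two weights add up to $\nu-\nu_0$. In both applications $J$ depends only on $\ell$, and hence so do $\eta$ and $B_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{chowla}]
It remains to bound the part of \eqref{edges} containing $K^\sharp$. It involves at most $V^2$ primitive characters $\chi$, each occurring when its conductor divides $u$. Write $|u|/\varphi(|u|)=\sum_{g\mid u}\mu^2(g)/\varphi(g)$, and discard the terms with $g>V^5$. Split $N,u,d,d'$ into intervals of relative length $V^{-5}$, and replace $\Omega/|u|$ by a constant on each box. The total error is $\la YTL^{10\ell}V^{-3}$.

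This leaves $O(V^{28})$ expressions
\[\frac1{U_0}\sum_{N\in I}F_0(N)\sum_{u\in I',\ q'\mid u}F(N+ut).\]
Here $q'\le V^6=L^{1200\ell}$, $|u|\asymp U_0$ on $I'$, and $N,N+ut\approx YT$. Each of $F_0,F$ has the form $\sum_{d\mid N}\alpha(d)\chi(d)f_1(N/d)$, with $d$ restricted to an interval. The patterns involved have $O(\xi)$ elements. So, after division by $L^{o(1)}$, these functions are as in Proposition~\ref{var}.

The inner sum has $U\gg T/V^{12}$ terms, and $q'tU\la YT/V^5$. Since $t$ is regular, Proposition~\ref{var} applies with modulus $q't$. By Cauchy--Schwarz, each expression is $\la YTL^{-B/20}$. If $L^{B/20}\ge V^{30}$, the total is $O(YT/L)$.

With \eqref{edges}, \eqref{bad} and \eqref{goal}, this gives $\Sigma'\la XL^{-c_2/2}$. Take $c_0=c_2/5$, and take $A_0\ge C/c_1$ in \eqref{first}.
\end{proof}

\section{Proofs of the main theorems}
\begin{proof}[Proof of Theorem~\ref{bessel}]
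Fix $\eta,B_0,c_0,B$ as in Propositions~\ref{remove} and~\ref{chowla}, and then fix $\eps$. In this proof the implied constants depend only on the $a_i$, although the terms $o(1)$ may depend on $\eps$. The upper bound sieve gives $S(h)\ll X$, so we may assume that $\cH$ contains no $a_i$.

Let $\varpi(n)=\prod_i\Lambda(n+a_i)$ if all the $n+a_i$ are primes exceeding $R$, and let $\varpi(n)=0$ otherwise. Put
\[S^*(h)=\sum_{n\le X}\varpi(n)G(n)f(n+h).\]
The primes $p\ge L^B$ dividing $Q(-h)\ne0$ have $\sum1/p=o(1)$. Sieving in addition by the class $-h$ modulo the other primes of $I_1$, or of $I_2$, we get
\begin{equation}\label{typ}
S(h)-S^*(h)\ll(\eps+o(1))X,
\end{equation}
uniformly for $h\in\cH$.

Let $\sum_{h\in\cH}|b_h|^2=1$, so that $(\sum_h|b_h|)^2\le|\cH|$, and put $F(n)=\sum_hb_hf(n+h)$. By \eqref{major} we have $\varpi\ll\nu$. Cauchy--Schwarz, Lemma~\ref{fund} and Proposition~\ref{remove} give
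\[\Big|\sum_hb_hS^*(h)\Big|^2\ll X\sum_{n\le X}\nu(n)|F(n)|^2\ll X\sum_{n\le X}\nu_0(n)|F(n)|^2+X^2\big(1+o(1)|\cH|\big).\]

Let $\theta_0$ be Selberg's weight of mean $1$ for $Q(n)$, formed from all squarefree $d\le L^{c_0/2}$. On the support of $\nu_0$, both $\nu_0$ and $\theta_0$ are of order $(\log L)^\ell$. Hence $\nu_0\ll\theta_0$. Also $\theta_0(n)=\sum_{q\mid Q(n)}\lambda_q$, where $q\le L^{c_0}$ is squarefree and
\[\sum_q\frac{|\lambda_q|}q\prod_{p\mid q}\varrho(p)\ll(\log L)^{4\ell}.\]
So Proposition~\ref{chowla}, with $C=4\ell+1$, gives $\sum_{n\le X}\theta_0(n)f(n+h)f(n+h')=o(X)$ uniformly for distinct $h,h'\in\cH$. For $h=h'$ this sum is $O(X)$. By duality,
\[\sum_{h\in\cH}|S^*(h)|^2\ll X^2\big(1+o(1)|\cH|\big).\]
Together with \eqref{typ}, this gives $\sum_{h\in\cH}|S(h)|^2\ll X^2(1+(\eps^2+o(1))|\cH|)$. Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{cor}]
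Suppose that $\cH\subset\mathcal E$ has regular differences. For large $X$, Theorem~\ref{bessel} gives $\delta^2|\cH|\le C_1+\delta^2|\cH|/2$, so $|\cH|\le2C_1\delta^{-2}$.

Under the hypothesis of (i), every $t\le X$ is regular once $X$ is large. By the Vinogradov--Korobov region, an $L$-function of modulus at most $\exp(2L/(\log L)^5)$ has no zero in \eqref{region}, except possibly a Siegel zero. This gives (ii). Siegel's theorem excludes that zero when the modulus is $L^{O(1)}$, which gives (iii).

The first assertion of Corollary~\ref{cor} follows from Theorem~\ref{bessel} and Cauchy--Schwarz. For the second, first cut the interval into $O(1+|\cH|/L)$ pieces of length at most $L$.
\end{proof}

\end{document}
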